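\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Consistency of $p$-Laplacian Regularization in Semi-Supervised Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimizers of the $p$-Dirichlet energy on a random geometric graph with $n$ vertices, length scale $\eps_n$ and finitely many prescribed labels. Slep\v{c}ev and Thorpe proved that they converge to the solution of the constrained continuum problem if $n\eps_n^p\to0$, and that they become constant if $n\eps_n^p\to\infty$. We give a short, self-contained proof of this theorem by replacing each data point with a smooth bump. One application of Jensen's inequality then yields both compactness and uniform convergence, and one exact integral formula yields both the upper and the lower bound on the energy. The proof needs no transportation maps and no compactness or $\Gamma$-convergence theorem for nonlocal functionals. It uses only Bernstein's inequality and textbook facts on Sobolev spaces. It covers $\eps_n\gg(\log n/n)^{1/d}$ in every dimension and gives uniform convergence up to the boundary.
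\end{abstract}

\section{Introduction}

In semi-supervised learning a few labeled points $(x_i,y_i)\in\R^d\times\R$, $i\le N$, come with many unlabeled points $x_{N+1},\dots,x_n$, sampled from a density $\rho$ on a domain $\Omega$. A common way to extend the labels is to join the points by weights $W_{ij}=\eps_n^{-d}\eta(|x_i-x_j|/\eps_n)$ and to minimize
\begin{equation}\label{eq:En}
\cE_n(f)=\frac{1}{\eps_n^pn^2}\sum_{i,j=1}^nW_{ij}\,|f(x_i)-f(x_j)|^p
\end{equation}
among functions satisfying
\begin{equation}\label{eq:con}
f(x_i)=y_i,\qquad i=1,\dots,N.
\end{equation}
When $n\to\infty$ and $\eps_n\to0$ with $N$ fixed, the natural limit of \eqref{eq:En} is
\begin{equation}\label{eq:Einf}
\cE_\infty(f)=\sigma_\eta\int_\Omega|\nabla f|^p\rho^2\dd x,
\qquad \sigma_\eta=\int_{\R^d}\eta(|z|)\,|z\cdot e_1|^p\dd z.
\end{equation}
Slep\v{c}ev and Thorpe \cite[Theorem 2.1]{ST} determined when the labels survive in this limit. They do if $n\eps_n^p\to0$. They are lost if $n\eps_n^p\to\infty$, even when $p>d$.

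The purpose of this paper is to give a simpler proof of that theorem. The proof in \cite{ST} passes from the graph to a nonlocal functional by a transportation map, and from there to the local functional. It draws on three substantial results: bounds on the $\infty$-transportation distance between a measure and its sample \cite{GTS15}, the $\Gamma$-convergence of nonlocal functionals \cite{Ponce} as adapted to weights and graphs in \cite{GTS16}, and the compactness theorem for graph total variation \cite{GTS16}. Locally uniform convergence comes from a separate chain of four lemmas.

We use none of these. We place a bump $k_i$ of mass $1/n$ and radius $h$ at each $x_i$, and extend a graph function $g$ by the weighted average $u=\sum_ig(x_i)k_i/\sum_ik_i$. The proof then has two parts.

First take $h$ to be a small multiple of $\eps_n$. Near $x_i$ the averaging weights are dominated by the edge weights of $x_i$. So if $r_i$ is the supremum of $|u-g(x_i)|$ near $x_i$, Jensen's inequality gives
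\[
\sum_{i=1}^n r_i^p\le C\,n\eps_n^p\,\cE_n(g).
\]
This one inequality does three jobs. It bounds $\nabla u$ in $L^p(\Omega)$. Divided by $n$, it shows that $u$ is close to $g$ on average. Applied to the largest term, it shows that $u$ is uniformly close to $g$ when $n\eps_n^p\to0$.

Next take $h\ll\eps_n$. Because all bumps have the same mass, $\cE_n(g)$ is exactly equal to an integral over positions $x$ and rescaled edges $z$; see \eqref{eq:identity}. Dominated convergence in this integral gives the upper bound on the energy, and Fatou's lemma gives the lower bound.

After a review of earlier work, Section~\ref{sec:main} states the theorem and Section~\ref{sec:back} lists the standard facts that we use. The whole proof is in Section~\ref{sec:proofs}.

\subsection{Discussion of Related Works}

The model with $p=2$ is due to Zhu, Ghahramani and Lafferty \cite{ZGL}. Nadler, Srebro and Zhou \cite{NSZ} observed its degeneracy for large $n$, and El Alaoui et al.\ \cite{EA} advocated exponents larger than the dimension. The theorem proved here belongs to Slep\v{c}ev and Thorpe \cite{ST}, who worked in the framework of Garc\'ia Trillos and Slep\v{c}ev \cite{GTS16}. We keep two ideas from \cite{ST}: a spike at one vertex costs energy of order $1/(n\eps_n^p)$, and, conversely, the edges at a single vertex control the oscillation there \cite[Lemma 4.1]{ST}. Related results are known for growing label sets \cite{CST}, for hypergraphs \cite{WBT}, and, by viscosity methods, for the game theoretic $p$-Laplacian \cite{Calder}.

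The closest earlier simplification that we know is that of Caroccia, Chambolle and Slep\v{c}ev \cite{CCS}; see also \cite{CGT,CalderNotes}. Following an insight of M\"uller and Penrose \cite{MP}, they bin the sample at an intermediate scale and construct a transportation map from a density close to $\rho$. They point out that this improves the range of $\eps_n$ in \cite{ST} when $d=2$. Their device replaces the estimates of \cite{GTS15} and leaves the rest of the argument in place. Our use of a scale $h\ll\eps_n$ and of an estimated density comes from these works. Mercer and van Gennip \cite{MvG} recently extended the uniform compactness result of \cite{ST} to the whole domain, using transportation maps, mollification and extension operators for graphs. We therefore claim no priority for the wider range of $\eps_n$ or for uniformity up to the boundary. Our contribution is the proof, in which both come without extra work.

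The average $u$ is the regression estimator of Nadaraya \cite{Nad} and Watson \cite{Wat}. Smoothing operators were used to compare graph and continuum Dirichlet energies by Burago, Ivanov and Kurylev \cite{BIK}, and averages taken directly over the sample appear in work of Aino \cite{Aino} and Inagaki \cite{Ina} on spectral convergence, where $p=2$. Lemma~\ref{lem:density} is the classical uniform consistency of kernel density estimators; see \cite{GG}, and \cite{Crook} for its use with the functional \eqref{eq:Einf}. Combining mollification with Jensen's inequality is standard for nonlocal energies \cite{AB,Ponce}, and so is proving a lower bound for each fixed increment $z$ \cite{Gob}. We prove what we need of all this directly.

\section{Setting and Main Results}\label{sec:main}

Fix $p>1$ and $d\ge1$. We make the following assumptions.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\textbf{(A1)}] $\Omega$ is a bounded, connected, open subset of $\R^d$ with Lipschitz boundary.
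\item[\textbf{(A2)}] $\mu=\rho\dd x$ is a probability measure on $\Omega$, with $\rho$ continuous on $\Omega$ and $0<\inf_\Omega\rho\le\sup_\Omega\rho<\infty$. We set $\rho=0$ outside $\Omega$.
\item[\textbf{(A3)}] Distinct points $x_1,\dots,x_N\in\Omega$, $N\ge1$, carry labels $y_1,\dots,y_N\in\R$.
\item[\textbf{(A4)}] The points $x_{N+1},x_{N+2},\dots$ are independent with law $\mu$.
\item[\textbf{(A5)}] $\eps_n>0$, $\eps_n\to0$ and $n\eps_n^d/\log n\to\infty$.
\item[\textbf{(A6)}] $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing.
\item[\textbf{(A7)}] $\lim_{t\to0}\eta(t)=\eta(0)>0$.
\item[\textbf{(A8)}] $\sigma_\eta<\infty$, that is, $\int_0^\infty\eta(t)\,t^{p+d-1}\dd t<\infty$.
\end{itemize}

Write $\Omega_n=\{x_1,\dots,x_n\}$ and $\mu_n=\frac1n\sum_{i=1}^n\delta_{x_i}$. The points are almost surely distinct. The functional $\cE_n$ acts on functions on $\Omega_n$. The functional $\cE_\infty$ is given by \eqref{eq:Einf} on $W^{1,p}(\Omega)$ and is $+\infty$ elsewhere, so its minimizers are the constants. Let $\cE_{n,con}$ equal $\cE_n$ when \eqref{eq:con} holds and $+\infty$ otherwise. For $p>d$ define $\cE_{\infty,con}$ from $\cE_\infty$ in the same way, using continuous representatives. The $TL^p$ metric is recalled in Section~\ref{sec:TLp}.

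\begin{theorem}[consistency of the constrained model]\label{thm:main}
Let $p>1$ and assume \textbf{(A1)--(A8)}. With probability one the following holds for every sequence $f_n$ of minimizers of $\cE_{n,con}$. The sequence $(\mu_n,f_n)$ is precompact in $TL^p$, and each convergent subsequence $(\mu_{n_m},f_{n_m})$ has a limit $(\mu,f)$ with $f\in W^{1,p}(\Omega)$. Moreover:
\begin{itemize}
\item[(i)] If $n\eps_n^p\to0$, then $p>d$, $f\in C(\overline\Omega)$, and
\begin{itemize}
\item[(a)] $\max_{k\le n_m}|f_{n_m}(x_k)-f(x_k)|\to0$;
\item[(b)] $f$ is the unique minimizer of $\cE_{\infty,con}$;
\item[(c)] the full sequence converges to $f$, in $TL^p$ and in the uniform sense of (a).
\end{itemize}
\item[(ii)] If $n\eps_n^p\to\infty$, then $f$ minimizes $\cE_\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{ST}. The lower bound on $\eps_n$ there agrees with \textbf{(A5)} for $d\ge3$ and is more restrictive for $d=1,2$. The condition $\int_0^\infty\eta(t)t^{p+d}\dd t<\infty$ imposed there implies \textbf{(A8)}. The convergence in (a) and (c) is asserted there only on compact subsets of $\Omega$.
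\end{remark}

\section{Background Material}\label{sec:back}

\subsection{Sobolev Spaces and Concentration}

A domain satisfying \textbf{(A1)} has the following standard properties \cite{AF}.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(S1)] $|\partial\Omega|=0$, and there is $c>0$ with $|\Omega\cap B(x,r)|\ge cr^d$ for $x\in\Omega$ and $0<r\le1$.
\item[(S2)] $W^{1,p}(\Omega)$ embeds compactly in $L^p(\Omega)$, and compactly in $C(\overline\Omega)$ if $p>d$.
\item[(S3)] The restrictions of functions in $C_c^\infty(\R^d)$ are dense in $W^{1,p}(\Omega)$.
\end{itemize}
We use Bernstein's inequality \cite[Chapter 2]{BLM} in the following form. If $\overline X$ is the average of $m$ independent, identically distributed variables with values in $[0,L]$ and mean at most $a$, then
\begin{equation}\label{eq:bernstein}
\mathbb P\big(|\overline X-\mathbb E\overline X|>t\big)\le2\exp\Big(-\frac{mt^2}{2L(a+t)}\Big),\qquad t>0.
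\end{equation}

\subsection{The \texorpdfstring{$TL^p$}{TLp} Space}\label{sec:TLp}

The space $TL^p$ of \cite{GTS16} consists of pairs $(\nu,g)$, where $\nu$ is a probability measure on $\overline\Omega$ and $g\in L^p(\nu)$. Its metric is given by
\[
d_{TL^p}^p\big((\nu,g),(\nu',g')\big)=\inf_\pi\int\big(|x-x'|^p+|g(x)-g'(x')|^p\big)\dd\pi(x,x'),
\]
where $\pi$ ranges over the measures with marginals $\nu$ and $\nu'$.

\section{Regularity and Asymptotics of the Discrete Functionals}\label{sec:proofs}

Below, $c$ and $C$ are positive constants that depend only on $\Omega,\rho,\eta,p$ and the labeled data. We often write $\eps,h$ for $\eps_n,h_n$.

Let $K$ be the standard mollifier: it is smooth, positive on the open ball $B(0,1)$, zero elsewhere, and has integral one. Put $K_h=h^{-d}K(\cdot/h)$. A \emph{bandwidth} is a deterministic positive sequence $h_n\to0$ with $nh_n^d/\log n\to\infty$. Given a bandwidth and $g:\Omega_n\to\R$, define
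\[
k_i(x)=\frac1nK_h(x-x_i),\qquad
\rho_n=\sum_{i=1}^nk_i,\qquad
\Lambda_ng=\frac1{\rho_n}\sum_{i=1}^ng(x_i)\,k_i\quad\text{where }\rho_n>0.
\]
Thus $\Lambda_ng(x)$ is a convex combination of the values of $g$ in $B(x,h)$. Randomness enters only through the next lemma.

\begin{lemma}[density estimate]\label{lem:density}
For each bandwidth, almost surely $\rho_n\to\rho$ locally uniformly on $\R^d\setminus\partial\Omega$, and for all large $n$
\begin{equation}\label{eq:rho}
\rho_n\le C\ \text{ on }\R^d,\qquad \rho_n\ge c\ \text{ on }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The functions $K_h*\rho$ have these properties, by \textbf{(A2)} and (S1). The labeled points contribute at most $C/(nh^d)\to0$ to $\rho_n$. It is therefore enough to show that, almost surely,
\[
Z_n(x)=\frac1{n-N}\sum_{i=N+1}^nK_h(x-x_i)-K_h*\rho(x)
\]
tends to zero uniformly. Fix $t\in(0,1)$. For each $x$ and $n\ge2N$, inequality \eqref{eq:bernstein} with $L=Ch^{-d}$ and $a=\sup\rho$ gives $\mathbb P(|Z_n(x)|>t)\le2\exp(-ct^2nh^d)$. This decays faster than any power of $n$. For large $n$, the function $Z_n$ vanishes outside a fixed ball and has Lipschitz constant at most $Ch^{-d-1}\le Cn^2$. Take a union bound over an $n^{-3}$-net of the ball with $O(n^{3d})$ points. The Borel--Cantelli lemma gives $\limsup_n\|Z_n\|_\infty\le t$ almost surely. Let $t\to0$ along a sequence.
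\end{proof}

By \textbf{(A7)} there is $b>0$ with $\eta(2b)>0$. By \textbf{(A5)}, both
\begin{equation}\label{eq:bandwidths}
h_n=b\,\eps_n\quad\text{(coarse)}\qquad\text{and}\qquad
h_n=\eps_n^{1/2}\Big(\frac{\log n}n\Big)^{1/(2d)}\quad\text{(fine)}
\end{equation}
are bandwidths, and the fine one satisfies $h_n/\eps_n\to0$. From now on we fix a sample for which Lemma~\ref{lem:density} holds for both, and we take $n$ large enough for \eqref{eq:rho}.

\begin{lemma}[discrete regularity]\label{lem:reg}
Use the coarse bandwidth. For $g:\Omega_n\to\R$ let $u=\Lambda_ng$ and $r_i=\sup_{\Omega\cap B(x_i,h)}|u-g(x_i)|$. Then
\begin{equation}\label{eq:key}
\sum_{i=1}^nr_i^p\le Cn\eps^p\cE_n(g)
\qquad\text{and}\qquad
\int_\Omega|\nabla u|^p\dd x\le C\cE_n(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\Omega\cap B(x_i,h)$. If $k_j(x)>0$, then $|x_i-x_j|<2b\eps$, and so $W_{ij}\ge\eta(2b)\eps^{-d}$. By \eqref{eq:rho} it follows that $k_j(x)/\rho_n(x)\le CW_{ij}/n$ for every $j$. Jensen's inequality gives
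\[
|u(x)-g(x_i)|^p\le\sum_j\frac{k_j(x)}{\rho_n(x)}|g(x_j)-g(x_i)|^p\le\frac Cn\sum_jW_{ij}|g(x_j)-g(x_i)|^p.
\]
Taking the supremum over $x$ and summing over $i$ proves the first bound.

For $x\in\Omega$ let $I(x)=\{i:|x-x_i|<h\}$. Each $k_i$ has mass $1/n$, so $\#I(x)\le n\int_{B(x,2h)}\rho_n\le Cnh^d$. Differentiating $\rho_nu=\sum_ig(x_i)k_i$ gives $\rho_n\nabla u=\sum_i(g(x_i)-u)\nabla k_i$. Hence, by \eqref{eq:rho} and H\"older's inequality,
\[
|\nabla u(x)|^p\le\Big(\frac C{nh^{d+1}}\sum_{i\in I(x)}r_i\Big)^p\le\frac C{nh^{d+p}}\sum_{i\in I(x)}r_i^p.
\]
Integration yields $\int_\Omega|\nabla u|^p\le C(nh^p)^{-1}\sum_ir_i^p\le C\cE_n(g)$.
\end{proof}

\begin{proposition}[compactness]\label{prop:compact}
Suppose that $g_n:\Omega_n\to\R$ satisfy $|g_n|\le M$ and $\sup_n\cE_n(g_n)<\infty$. Then every subsequence has a further subsequence along which $(\mu_n,g_n)\to(\mu,g)$ in $TL^p$, where $g\in W^{1,p}(\Omega)$ and
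\begin{equation}\label{eq:crude}
\int_\Omega|\nabla g|^p\dd x\le C\limsup_{n}\cE_n(g_n).
\end{equation}
If $n\eps_n^p\to0$, then $p>d$, $g\in C(\overline\Omega)$, and $\max_{i\le n}|g_n(x_i)-g(x_i)|\to0$ along the same subsequence.
\end{proposition}

\begin{proof}
Let $u_n$ and $r_i$ be given by Lemma~\ref{lem:reg} for $g_n$. Then $|u_n|\le M$, and $u_n$ is bounded in $W^{1,p}(\Omega)$. By (S2), a further subsequence converges to some $g$ weakly in $W^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$. Clearly $|g|\le M$, and \eqref{eq:crude} follows from \eqref{eq:key}.

To couple $\mu$ with $\mu_n$, start from the measure
\[
\gamma_n=\sum_i\big(\min\{1,\rho/\rho_n\}\,k_i\dd x\big)\otimes\delta_{x_i}\quad\text{on }\Omega\times\Omega_n.
\]
Its marginals are at most $\mu$ and $\mu_n$. Each falls short by the mass $s_n=\int_\Omega(\rho-\rho_n)_+\dd x$, which tends to zero by dominated convergence. If $s_n>0$, add to $\gamma_n$ the product of the two missing measures divided by $s_n$. The result is a coupling. For $\gamma_n$-almost every $(x,x_i)$ we have $|x-x_i|<h$, and hence $|g(x)-g_n(x_i)|\le|g(x)-u_n(x)|+r_i$. Therefore
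\[
d_{TL^p}^p\big((\mu,g),(\mu_n,g_n)\big)\le h^p+2^p\|g-u_n\|_{L^p(\mu)}^p+\frac{2^p}n\sum_ir_i^p+\big((\operatorname{diam}\Omega)^p+(2M)^p\big)s_n,
\]
which tends to zero by \eqref{eq:key}.

Suppose that $n\eps^p\to0$. Since $n\eps^d\to\infty$ and $\eps\to0$, we have $p>d$. So $g\in C(\overline\Omega)$ and $u_n\to g$ uniformly, by (S2). Finally, $\max_i|g_n(x_i)-u_n(x_i)|^p\le\sum_ir_i^p\to0$ by \eqref{eq:key}.
\end{proof}

\subsection{Convergence of the Energies via an Integral Formula}

In this subsection we use the fine bandwidth, with $n$ so large that $2h\le\eps\le1$. Since $\iint k_i(x)k_j(x+\eps z)\dd x\dd z=n^{-2}\eps^{-d}$, every $g:\Omega_n\to\R$ satisfies
\begin{equation}\label{eq:identity}
\begin{gathered}
\cE_n(g)=\int_{\R^d}\int_{\R^d}F_n[g](x,z)\dd x\dd z,\\
F_n[g](x,z)=\sum_{i,j}k_i(x)\,k_j(x+\eps z)\;\eta\Big(\frac{|x_j-x_i|}\eps\Big)\Big|\frac{g(x_j)-g(x_i)}\eps\Big|^p.
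\end{gathered}
\end{equation}
The weights $k_i(x)k_j(x+\eps z)$ add up to $\rho_n(x)\rho_n(x+\eps z)$, and they vanish unless
\begin{equation}\label{eq:pairs}
|x_i-x|<h\qquad\text{and}\qquad\Big|\frac{x_j-x_i}\eps-z\Big|<\frac{2h}\eps.
\end{equation}
We note three facts about the kernel. Being monotone, $\eta$ is continuous at $|z|$ for almost every $z$. By rotation invariance, $\int\eta(|z|)|v\cdot z|^p\dd z=\sigma_\eta|v|^p$ for $v\in\R^d$. By \textbf{(A6)} and \textbf{(A8)}, the function $H(z)=\eta((|z|-1)_+)(1+|z|)^p$ is integrable.

\begin{lemma}[upper and lower bounds]\label{lem:energy}
\leavevmode
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] If $\varphi\in C_c^\infty(\R^d)$, then $\cE_n(\varphi)\to\cE_\infty(\varphi)$.
\item[(b)] If $g\in W^{1,p}(\Omega)\cap C(\overline\Omega)$ and $\max_{i\le n}|g_n(x_i)-g(x_i)|\to0$ along a subsequence, then $\liminf\cE_n(g_n)\ge\cE_\infty(g)$ along that subsequence.
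\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x\notin\partial\Omega$ and let $\eta$ be continuous at $|z|$. The total weight in \eqref{eq:identity} tends to $\rho(x)^2$. Uniformly over the pairs satisfying \eqref{eq:pairs}, we have $\eta(|x_j-x_i|/\eps)\to\eta(|z|)$ and $(\varphi(x_j)-\varphi(x_i))/\eps\to\nabla\varphi(x)\cdot z$. Hence
\[
F_n[\varphi](x,z)\to\rho(x)^2\,\eta(|z|)\,|\nabla\varphi(x)\cdot z|^p\quad\text{almost everywhere.}
\]
By \eqref{eq:rho} and \eqref{eq:pairs}, $F_n[\varphi]$ is at most $C\|\nabla\varphi\|_\infty^pH(z)$ and vanishes when $\operatorname{dist}(x,\Omega)>1$. Dominated convergence gives the claim.

(b) Let $v_n=\Lambda_ng_n$. Since $g$ is uniformly continuous and $v_n(x)$ averages values of $g_n$ in $B(x,h)$, we have $v_n\to g$ uniformly on $\Omega$. Fix an open set $\Omega'\subset\subset\Omega$ and a vector $z$ such that $\eta$ is continuous at $|z|$. For large $n$ the quotient $D_n(x)=(v_n(x+\eps z)-v_n(x))/\eps$ is defined on $\Omega'$. It is the average of $(g_n(x_j)-g_n(x_i))/\eps$ with respect to the weights in \eqref{eq:identity}. So \eqref{eq:pairs}, Jensen's inequality and Lemma~\ref{lem:density} give, uniformly on $\Omega'$,
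\begin{align*}
F_n[g_n](x,z)&\ge\eta\big(|z|+2h/\eps\big)\,\rho_n(x)\rho_n(x+\eps z)\,|D_n(x)|^p\\
&\ge(1-o(1))\,\eta(|z|)\,\rho(x)^2\,|D_n(x)|^p.
\end{align*}
For $\psi\in C_c^\infty(\Omega')$,
\[
\int_{\Omega'}D_n\psi\dd x=\int_\Omega v_n(x)\,\frac{\psi(x-\eps z)-\psi(x)}\eps\dd x\to-\int_\Omega g\,\nabla\psi\cdot z\dd x.
\]
Thus $D_n\to\nabla g\cdot z$ in distributions on $\Omega'$. By duality, the norm of $L^p(\Omega',\rho^2\dd x)$ is lower semicontinuous under this convergence. Consequently
\[
\liminf_n\int_{\R^d}F_n[g_n](x,z)\dd x\ge\eta(|z|)\int_{\Omega'}|\nabla g\cdot z|^p\rho^2\dd x.
\]
Let $\Omega'$ increase to $\Omega$, then integrate in $z$ and apply Fatou's lemma to \eqref{eq:identity}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $M=\max_{i\le N}|y_i|$, and let $\cA$ be the nonempty set of functions in $C_c^\infty(\R^d)$ that satisfy \eqref{eq:con}.

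\smallskip
\noindent\emph{Step 1: compactness.} By minimality and Lemma~\ref{lem:energy}(a),
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\cE_n(f_n)\le\inf_{\cA}\cE_\infty<\infty.
\end{equation}
Let $\hat f_n$ be the truncation of $f_n$ to $[-M,M]$, and put $w=f_n-\hat f_n$. Both $\hat f_n$ and $w$ are nondecreasing functions of $f_n$. Their increments along an edge therefore never have opposite signs, and $\cE_n(f_n)\ge\cE_n(\hat f_n)+\cE_n(w)$. As $\hat f_n$ satisfies \eqref{eq:con}, minimality forces $\cE_n(w)=0$. By Lemma~\ref{lem:reg}, $w$ is then the restriction of a function with zero gradient on the connected set $\Omega$. Since $w(x_1)=0$, we get $w=0$. Thus $|f_n|\le M$ for all large $n$.

Proposition~\ref{prop:compact} now shows that $(\mu_n,f_n)$ is precompact, and that every subsequential limit is of the form $(\mu,f)$ with $f\in W^{1,p}(\Omega)$.

\smallskip
\noindent\emph{Step 2: the case $n\eps_n^p\to0$.} Take any subsequence supplied by Proposition~\ref{prop:compact}, with limit $f$. Then $p>d$, $f\in C(\overline\Omega)$, and the convergence is uniform on the sample. In particular $f$ satisfies \eqref{eq:con}. Lemma~\ref{lem:energy}(b) and \eqref{eq:upper} give $\cE_\infty(f)\le\inf_\cA\cE_\infty$.

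Every $g\in W^{1,p}(\Omega)$ satisfying \eqref{eq:con} is a $W^{1,p}$ limit of elements of $\cA$. Indeed, by (S3) there are $\varphi_m\in C_c^\infty(\R^d)$ converging to $g$ in $W^{1,p}(\Omega)$, and hence uniformly. Choose $\chi_i\in C_c^\infty(\R^d)$ with $\chi_i(x_j)=\delta_{ij}$ for $i,j\le N$. Then $\varphi_m+\sum_{i\le N}(y_i-\varphi_m(x_i))\chi_i$ lies in $\cA$ and converges to $g$. Hence $f$ minimizes $\cE_{\infty,con}$.

By strict convexity of $|\cdot|^p$, any two minimizers have the same gradient. They agree at $x_1$, so they coincide. Every subsequence of $f_n$ therefore has a further subsequence converging to the same $f$, in $TL^p$ and uniformly on the sample. This proves (a), (b) and (c).

\smallskip
\noindent\emph{Step 3: the case $n\eps_n^p\to\infty$.} With the fine bandwidth, \eqref{eq:rho} gives for every $i$
\[
\frac1n\sum_jW_{ij}=\int_{\R^d}\sum_jk_j(x_i+\eps z)\,\eta\Big(\frac{|x_j-x_i|}\eps\Big)\dd z\le C\int_{\R^d}H\dd z\le C.
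\]
Compare $f_n$ with the function that equals $y_i$ at $x_i$ for $i\le N$ and vanishes at the other points:
\[
\cE_n(f_n)\le\frac{2(2M)^p}{\eps^pn^2}\sum_{i=1}^N\sum_{j=1}^nW_{ij}\le\frac C{n\eps^p}\to0.
\]
By \eqref{eq:crude}, every subsequential limit $f$ has $\nabla f=0$. So $\cE_\infty(f)=0$, which proves (ii).
\end{proof}

\end{document}
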